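# Master equations with $Z$-dependent volatility and mean field games with controlled common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove short-time classical well-posedness of the master equation of a conditional McKean–Vlasov FBSDE whose coefficients, including the volatility, depend on $Z$ and on the joint law of the solution. No ellipticity, monotonicity or small coupling is assumed. The structural hypothesis is nondegeneracy of the algebraic equation that determines $Z$. Data of class $\mathcal C^k$ give a $\mathcal C^k$ solution for every $k\ge2$. As an application, we solve the master equation of mean field games in which the players control the volatility of the common noise.

## 1. Known results and what is new

Mou, Zhang and Zhou [1, Theorem 4.1] consider conditional McKean–Vlasov FBSDEs with drift and driver depending on $(t,x,y,z,\mu)$ and volatility $\sigma(t,x,y,\mu)$, where $\mu$ is the conditional law of the state. Their theorem says that $\mathcal C^k_b$ data, $k\geq 2$, give a $\mathcal C^k_b$ solution of the master equation on a short interval. It extends earlier short-time results such as those in [2, 3].

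The volatility in [1] cannot depend on $Z$. The application to volatility control [1, Theorem 7.2] requires uniformly nondegenerate idiosyncratic noise and uncontrolled common noise. Controlled common noise is left open in [1, Remark 7.4].

The other closest results are the following.

* Master equations with volatility control and no common noise are solved globally in [4] under Lasry–Lions monotonicity.
* Jackson and Mészáros [5] solve master equations with interaction through the controls, for constant volatilities and nondegenerate idiosyncratic noise.
* Equilibria with controlled volatility are constructed under monotonicity assumptions in [6, 7, 8], and [7] includes controlled common noise. These papers do not give a classical solution of the master equation with controlled volatility.
* For finite-dimensional FBSDEs with $Z$-dependent $\sigma$, the standard local theory assumes $\mathrm{Lip}_z(\sigma)\,\mathrm{Lip}(g)<1$ [9]. In the scalar case this can be replaced by conditions of the type $\sigma_zg_x\ne1$ [10].

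This paper proves three things.

1. **Theorem 1** allows every coefficient to depend on $Z$ and on the conditional law of $(X,Y,Z)$. It holds in any dimension, with no smallness of the coupling and no loss of derivatives.
2. **Theorem 2** solves the master equation when the drift and both volatilities are controlled. The noise may degenerate, and players may interact through their controls. To my knowledge, this is the first such result for controlled common noise outside linear-quadratic models.
3. **Section 7** shows that the main restrictions in Theorem 1 cannot be dropped.

We assume that the volatility is bounded along the solution, and we track only one time derivative. For bounded volatility, Theorem 1 recovers the solvability, spatial regularity and type of lifespan in [1, Theorem 4.1]. That theorem is stated for unbounded volatility too, but Example 4 shows that its conclusion then fails for $k\ge3$. Its case $k=2$ with unbounded volatility is not covered here.

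The proof uses particle systems with estimates uniform in the number of particles, a strategy used in [5, 11]. The algebraic equation for $Z$ goes back to the four step scheme [12]. The main point is that, after differentiating the equation, all terms of excess order are derivatives along the noise. The quadratic variation therefore absorbs them, as in the classical Bernstein–Oleinik method for degenerate equations.

## 2. Statements

### Setting

We work on $\Omega^0\times\Omega^1$, which carries a common Brownian motion $B^0$ and an idiosyncratic one $B^1$. The filtration is generated by $B=(B^0,B^1)$ and an independent atomless $\sigma$-field $\mathcal F_0$ on $\Omega^1$. We write $\mathcal L^1$ for the conditional law given $B^0$, and $\mathbf d_2$ for the Wasserstein distance on $\mathcal P_2$.

A derivative of order $r$ of $F(t,x,\mu)$ is obtained by $r$ operations, each a Lions derivative or a derivative in a Euclidean space variable. The latter include the variables $v,v',\dots$ created by Lions derivatives. We write $F\in\mathcal C^k$ if its derivatives of orders $0,\dots,k$ are uniformly continuous on bounded sets, jointly in all variables, and those of orders $1,\dots,k$ are bounded.

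We study the system
$$
\begin{cases}
dX_t=b(t,\Theta_t,\nu_t)\,dt+\sigma(t,\Theta_t,\nu_t)\,dB_t, & X_{t_0}=\xi\in L^2(\mathcal F_0),\\
dY_t=-f(t,\Theta_t,\nu_t)\,dt+Z_t\,dB_t, & Y_T=g(X_T,\mu_T),\\
h(t,\Theta_t,\nu_t)=\Lambda Z_t.
\end{cases}\tag{1}
$$
Here $\Theta=(X,Y,\alpha)\in\mathbb R^d\times\mathbb R^{d'}\times\mathbb R^q$, $\nu_t=\mathcal L^1(\Theta_t)$, $\mu_t=\mathcal L^1(X_t)$ and $\sigma=(\sigma^0,\sigma^1)$. The function $h$ and the fixed linear map $\Lambda$ take values in $\mathbb R^q$. Solutions are progressively measurable and square integrable.

The **standard case** is $h(t,x,y,a,\nu)=a$ and $\Lambda=\mathrm{Id}$. Then $\alpha=Z$, and (1) is a general fully coupled FBSDE. A general $h$ accommodates first-order optimality conditions.

For $u(x,\mu)$ and fields $\beta(\cdot),\varsigma(\cdot)$, put
$$
\begin{aligned}
\mathcal Z^\varsigma u&=\Big(\partial_xu\,\varsigma^0(x)+\int\partial_\mu u\,\varsigma^0(v)\,\mu(dv),\ \ \partial_xu\,\varsigma^1(x)\Big),\\
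\mathcal M^{\beta,\varsigma}u&=\int\Big[\partial_\mu u\,\beta(v)+\tfrac12\partial_{v\mu}u:\varsigma\varsigma^\top(v)\Big]\mu(dv)
+\tfrac12\iint\partial_{\mu\mu}u:\varsigma^0(v)\varsigma^0(v')^\top\mu(dv)\mu(dv'),\\
\mathcal G^{\beta,\varsigma}u&=\partial_xu\,\beta(x)+\tfrac12\partial_{xx}u:\varsigma\varsigma^\top(x)
+\int\partial_{x\mu}u:\varsigma^0(x)\varsigma^0(v)^\top\mu(dv)+\mathcal M^{\beta,\varsigma}u .
\end{aligned}
$$
We use Itô's formula along conditional laws [3, Theorem 4.17]:
$$du(t,X_t,\mu_t)=(\partial_t+\mathcal G)u\,dt+\mathcal Zu\,dB_t.$$
It holds for $u\in\mathcal C^2$ with continuous $\partial_tu$, and for processes with square-integrable drift and bounded volatility. The coefficients at $x$ are those of $X$. The $\mu$-integrals are expectations over conditionally independent copies of the process whose conditional law is $\mu_t$.

Given functions $(U,A)(t,x,\mu)$ and a coefficient $c$, set
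$$\hat c(t,x,\mu)=c\big(t,x,U,A,(\mathrm{id},U(t,\cdot,\mu),A(t,\cdot,\mu))_\#\mu\big).$$
The master equation of (1) is
$$
\partial_tU+\mathcal G^{\hat b,\hat\sigma}U+\hat f=0,\qquad \hat h=\Lambda\mathcal Z^{\hat\sigma}U,\qquad U(T)=g.\tag{2}
$$
A *classical solution* has $U\in\mathcal C^2$ differentiable in $t$, $A$ continuous and uniformly Lipschitz in $(x,\mu)$, and $\hat\sigma$ bounded.

### The main theorem

For $\xi\in L^2(\Omega^1)$ with law $\mu$, define an operator on $L^2(\Omega^1)$ by
$$
P^u_\xi\varsigma=\big(\partial_xu(\xi,\mu)\varsigma^0+\tilde{\mathbb E}[\partial_\mu u(\xi,\mu,\tilde\xi)\tilde\varsigma^0],\ \ \partial_xu(\xi,\mu)\varsigma^1\big),
$$
where tildes denote an independent copy. For $\theta=(\xi,\eta,\alpha)\in L^2(\Omega^1)$ with law $\nu$, put
$$
\Phi(t,\xi,\eta,P;\alpha)=h(t,\theta,\nu)-\Lambda P\sigma(t,\theta,\nu).
$$
We assume **one** of the following conditions, for some $\kappa>0$.

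**(G) Global nondegeneracy.** The function $\sigma$ is bounded, and for all $t,\xi,\xi',\eta,\alpha,\alpha'$,
$$\|\Phi(t,\xi,\eta,P^g_{\xi'};\alpha)-\Phi(t,\xi,\eta,P^g_{\xi'};\alpha')\|_{L^2}\ge\kappa\|\alpha-\alpha'\|_{L^2}.$$

**(L) Nondegeneracy at the terminal data only.** The first derivatives of $h$ and $\sigma$ are uniformly Lipschitz in $t$. There is a continuous function $a_T(x,\mu)$ of at most linear growth such that:

* $(U,A)=(g,a_T)$ satisfies $\hat h=\Lambda\mathcal Z^{\hat\sigma}U$ at $t=T$, and the corresponding $\hat b,\hat\sigma,\hat f$ are bounded;
* for every $\xi$ with law $\mu$, the Gâteaux derivative $\mathcal J_\xi$ of $\Phi(T,\xi,g(\xi,\mu),P^g_\xi;\cdot)$ at $a_T(\xi,\mu)$ satisfies $\|\mathcal J_\xi\beta\|_{L^2}\ge\kappa\|\beta\|_{L^2}$ for all $\beta$.

Under (L), the *$\rho$-tube* is the set of $(x,y,a,\mu)$ with $|y-g(x,\mu)|\le\rho$ and $|a-a_T(x,\mu)|\le\rho$.

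**Theorem 1.** *Let $k\ge2$. Let $b,\sigma,f,h,g\in\mathcal C^k$ be uniformly Lipschitz in $t$, and assume (G) or (L). There are $\tau,\rho,C>0$ such that the following holds whenever $T\le\tau$. These constants depend only on the dimensions, $\Lambda$, the Lipschitz constants in $t$, the bounds on derivatives of orders one and two, and the constants in (G) or (L).*

*(a) Equation (2) has a classical solution with $U\in\mathcal C^k$ and $A\in\mathcal C^{k-1}$. Under (L),*
$$|U-g|+|\partial_xU-\partial_xg|+|\partial_\mu U-\partial_\mu g|+|A-a_T|\le C\sqrt{T-t}.\tag{3}$$

*(b) For every $(t_0,\xi)$, system (1) has a solution with*
$$(Y_t,Z_t,\alpha_t)=(U,\mathcal Z^{\hat\sigma}U,A)(t,X_t,\mu_t).$$
*Under (G), the solution of (1) and the classical solution of (2) are unique. Under (L), they are unique among solutions with values in the $\rho$-tube.*

*(c) In the standard case, suppose that $\sigma$ is bounded and depends neither on $Z$ nor on its law. Then (G) holds with $\kappa=1$, and $\tau$ can be chosen to depend only on the dimensions and the bounds on first derivatives.*

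The two systems in [1] fall under (c). Stack them into one system on the product space, with coefficients depending on the first marginal of the law.

### Games with controlled common noise

Let $\mathbb A\subset\mathbb R^n$ be closed. Given a $B^0$-adapted flow $\nu_t$ of state–control laws, with first marginals $\mu_t$, a player chooses a bounded progressively measurable $\mathbb A$-valued control to minimize
$$
\mathbb E\Big[\int_{t_0}^T\ell(X_t,\alpha_t,\nu_t)\,dt+G(X_T,\mu_T)\Big],\qquad
dX_t=b(X_t,\alpha_t,\nu_t)\,dt+\sigma(X_t,\alpha_t,\nu_t)\,dB_t,
$$
with $X_{t_0}=\xi$. An *equilibrium* is an optimal control for which $\nu_t=\mathcal L^1(X_t,\alpha_t)$.

For a feedback $\alpha(x,\mu)$, let $\nu=(\mathrm{id},\alpha(\cdot,\mu))_\#\mu$, and let $\hat b,\hat\sigma,\hat\ell$ be the coefficients along this feedback. Define
$$
K[V,\alpha](x,\mu;a)=\ell+b\cdot\partial_xV+\tfrac12\sigma\sigma^\top:\partial_{xx}V+\sigma^0:\int\partial_\mu\partial_xV(x,\mu,v)\,\hat\sigma^0(v)\,\mu(dv),
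$$
where $\ell,b,\sigma$ are evaluated at $(x,a,\nu)$. The master equation of the game is
$$
\partial_tV+\min_{a\in\mathbb A}K[V,\alpha^*](a)+\mathcal M^{\hat b,\hat\sigma}V=0,\qquad
\alpha^*\in\operatorname*{argmin}_{\mathbb A}K[V,\alpha^*],\qquad V(T)=G.\tag{4}
$$
Classical solutions $(V,\alpha^*)$ are defined as for (2).

At $t=T$, any solution gives an equilibrium of the one-shot game with cost $K[G,\cdot]$. We assume that this game has a nondegenerate interior equilibrium. To state this, let $H(x,p,z,a,\nu)=\ell+b\cdot p+\sigma:z$. For $\xi$ with law $\mu$ and a bounded random variable $\alpha$, with joint law $\nu$, put
$$
\Psi^V_\xi(\alpha)=\partial_aH\big(\xi,\ \partial_xV(\xi,\mu),\ P_\xi^{\partial_xV}\sigma(\xi,\alpha,\nu),\ \alpha,\ \nu\big).
$$
For a feedback control this equals $\partial_aK$.

**(E)** There are $\kappa>0$ and a bounded continuous feedback $\alpha_T$, at distance at least $\kappa$ from $\mathbb R^n\setminus\mathbb A$, along which $b,\sigma,\ell$ are bounded, such that:

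* **(E1)** $K[G,\alpha_T](x,\mu;a)-K[G,\alpha_T](x,\mu;\alpha_T(x,\mu))\ge\kappa|a-\alpha_T(x,\mu)|^2$ for all $x,\mu$ and $a\in\mathbb A$;
* **(E2)** $\|D\Psi^G_\xi(\alpha_T(\xi,\mu))\beta\|_{L^2}\ge\kappa\|\beta\|_{L^2}$ for all $\xi$ and all bounded $\beta$.

**Theorem 2.** *Let $k\ge3$. Suppose $b,\sigma,\ell-\ell_0,G\in\mathcal C^{k+1}$ for some function $\ell_0(a)$ in $C^{k+1}(\mathbb R^n)$, and assume (E). There are $\tau,\rho>0$ such that, for $T\le\tau$:*

*(a) Equation (4) has a classical solution with $V,\partial_xV\in\mathcal C^k$ and $\alpha^*\in\mathcal C^{k-1}$. It is the only classical solution with $|\alpha^*-\alpha_T|\le\rho$.*

*(b) From every $(t_0,\xi)$, the feedback $\alpha^*$ generates an equilibrium with value $V$. It is the only equilibrium with $|\alpha_t-\alpha_T(X_t,\mu_t)|\le\rho$.*

Section 6 ends with a class of examples having arbitrarily strong coupling.

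## 3. A calculus uniform in the number of particles

An *array* is a family $M=(M_I)$, indexed by $I=(i_0,\dots,i_r)\in\{1,\dots,N\}^{r+1}$, with entries in a Euclidean space independent of $N$. A configuration $\mathbf x=(x_i)$ is an array with one index. If $M$ depends on $\mathbf x$, then $DM$ is the array $(DM)_{(I,l)}=D_{x_l}M_I$. We abbreviate $D_{x_l}$ to $D_l$.

Let $\{I\}$ be the set of entries of $I$. For $S\subset\{1,\dots,N\}$, define
$$
w(I)=N^{1-\#\{I\}},\qquad \bar M_I=M_I/w(I),\qquad \pi_S(I)=N^{-\#(\{I\}\setminus S)},
$$
$$
\|M\|_{p,S}^p=\sum_I\pi_S(I)|\bar M_I|^p,\qquad \|M\|_{\infty,S}=\|M\|_\infty=\max_I|\bar M_I|.
$$
We write $\|\cdot\|_S=\|\cdot\|_{2,S}$, with inner product $\langle\cdot,\cdot\rangle_S$. Unless stated otherwise, constants do not depend on $N$. They may depend on the number of indices and on an upper bound for $\#S$. A family of arrays is *bounded* if $\|M\|_\infty\le C$.

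We have
$$\sum_l\pi_S(I,l)\le(r+2+\#S)\,\pi_S(I).\tag{5}$$
Hence $\|M\|_{1,S}\le C\|M\|_S\le C'\|M\|_\infty$. Taking $S=\{I\}$ gives
$$\|M\|_\infty\le\max_{\#S\le r+1}\|M\|_S.\tag{6}$$

A *product* $M^1*\dots*M^n$ is a finite sum of arrays, each built from these factors, used once each, by the following operations in a pattern independent of $N$:

1. permuting indices, or applying a fixed linear map to the entries;
2. setting two indices equal;
3. summing over an index, provided another index remains;
4. gluing two arrays along an index: $M_{(i,I)}\otimes M'_{(i,I')}$.

The terms produced by the chain and Leibniz rules below are products in this sense.

**Lemma 3.** *If $p\ge1$ and $1/p=\sum_j1/p_j$, then $\|M^1*\dots*M^n\|_{p,S}\le C\prod_j\|M^j\|_{p_j,S}$.*

*Proof.* Operations 1 and 2 are bounded, because $w$ and $\pi_S$ depend only on $\{I\}$.

For operation 3, the normalized sum is $\sum_l\lambda_l\bar M_{(I,l)}$ with $\lambda_l=w(I,l)/w(I)$. We have $\sum_l\lambda_l\le r+2$ and $\lambda_l\pi_S(I)\le\pi_S(I,l)$. Jensen's inequality gives the bound.

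For operation 4, the shared index gives $w(i,I)w(i,I')\le w(i,I,I')$. So the normalized product is at most $|\bar M_{(i,I)}||\bar M'_{(i,I')}|$. Apply Hölder's inequality for $\pi_S$, then (5). ∎

In particular, if $DM$ is bounded, then $M$ is Lipschitz for $\|\cdot\|_S$ and for $\|\cdot\|_\infty$.

**Lemma 4.** *Let $M$ be a two-index array of square matrices with $\|M\|_\infty\le C_0$. Suppose $|M\mathbf v|\ge\kappa|\mathbf v|$ in the Euclidean norm. Then $\|M^{-1}\|_\infty\le C$ for large $N$.*

*Proof.* Write $M=M_0+E$, where $M_0$ is the block diagonal part. Then $|E_{ij}|\le C_0/N$, so every block row and block column of $E$ has norm at most $C_0/\sqrt N$. Testing on vectors supported at one index shows that the blocks of $M_0^{-1}$ are bounded for large $N$. Now
$$M^{-1}=M_0^{-1}-M_0^{-1}EM_0^{-1}+M_0^{-1}EM^{-1}EM_0^{-1}.$$
Since $M^{-1}$ has operator norm at most $1/\kappa$, every block of the last two terms is $O(1/N)$. ∎

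Call a family $M^N(t,\mathbf x)$ *equicontinuous* if, for all $s$ and $R$,
$$\|M^N(t,\mathbf x)-M^N(t',\mathbf x')\|_S\to0\quad\text{as}\quad\gamma:=|t-t'|+\|\mathbf x-\mathbf x'\|_S\to0,$$
uniformly over $N$, $\#S\le s$ and $\|\mathbf x\|_S\le R$. Call it *spatially equicontinuous* if this holds with $t=t'$. By Lemma 3, both properties pass to products of bounded families.

**Lemma 5.** *For $F\in\mathcal C^k$, define the projection $F^N(t,\mathbf x)_i=F(t,x_i,\mu_{\mathbf x})$, where $\mu_{\mathbf x}=\frac1N\sum_l\delta_{x_l}$. For $1\le r\le k$, the family $D^rF^N$ is bounded and equicontinuous.*

*Proof.* Each $D_l$ acts either on an explicit occurrence of $x_l$, or on the measure, where it gives $N^{-1}\partial_\mu(\cdots)(x_l)$. A new index can only enter in the second way. Thus $(\overline{D^rF^N})_I$ is a sum of boundedly many derivatives of $F$ of order $r$, evaluated at $\mu_{\mathbf x}$ and the points $x_i$, $i\in\{I\}$, with coefficients at most one. This proves boundedness.

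Next, $\mathbf d_2(\mu_{\mathbf x},\mu_{\mathbf x'})\le\gamma$. Consider the tuples containing an index $i$ with $|x_i|>R'$ or $|x_i-x_i'|>\sqrt\gamma$. By Chebyshev's inequality and (5), they have $\pi_S$-mass at most $C(R^2/R'^2+\gamma)$. On the other tuples use uniform continuity on bounded sets. Let $\gamma\to0$, then $R'\to\infty$. ∎

## 4. The particle system

Assume the hypotheses of Theorem 1, with $T\le1$ and $N$ large.

Define $c^N=(b^N,\sigma^N,f^N,h^N)$ and $g^N$ in three steps.

1. Truncate the components of $b$ and $f$ by $s\mapsto N\chi(s/N)$, where $\chi\in C_c^\infty$, $|\chi(s)|\le|s|$, and $\chi(s)=s$ on $[-1,1]$.
2. Project as in Lemma 5.
3. Extend constantly in time and convolve with an even, permutation-invariant mollifier. Choose its radius at most $1/N$, and so small that values and first derivatives change by at most $1/N$ in $\|\cdot\|_\infty$.

The last choice is possible because, for fixed $N$, these functions and their first derivatives are uniformly continuous. For the time variable this follows by interpolation.

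Lemma 5 remains true for $c^N$ and $g^N$: the truncated functions have uniform bounds and moduli, and convolution averages translates. For fixed $N$, all their derivatives of positive order are bounded.

### 4.1. The algebraic equation

For a two-index array $\mathbf p$, put $\mathbf p[\varsigma]_i=(\sum_l\mathbf p_{il}\varsigma^0_l,\ \mathbf p_{ii}\varsigma^1_i)$. For a *jet* $\mathsf j=(t,\mathbf x,\mathbf y,\mathbf p)$, set
$$
F(\mathsf j;\mathbf a)=h^N(t,\mathbf x,\mathbf y,\mathbf a)-\Lambda\,\mathbf p[\sigma^N(t,\mathbf x,\mathbf y,\mathbf a)],\qquad J=D_{\mathbf a}F.
$$
Under (G), let $e(\mathsf j)=\inf_{\mathbf x'}\|\mathbf p-Dg^N(\mathbf x')\|_\infty$, and call every $\mathbf a$ *admissible*. Under (L), let
$$e(\mathsf j)=T-t+\|\mathbf y-g^N(\mathbf x)\|_\infty+\|\mathbf p-Dg^N(\mathbf x)\|_\infty,$$
and call $\mathbf a$ admissible if $\|\mathbf a-\mathbf a_T\|_\infty\le\rho_0$, where $\mathbf a_T=(a_T(x_i,\mu_{\mathbf x}))_i$.

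**Lemma 6.** *There are $\rho_0,\varepsilon\in(0,1]$ such that, whenever $e(\mathsf j)<\varepsilon$, the equation $F(\mathsf j;\mathbf a)=0$ has a unique admissible root $\mathsf a(\mathsf j)$. At this root, $J^{-1}$ and $\sigma^N$ are bounded. For admissible $\mathbf a,\mathbf a'$,*
$$\|\mathbf a-\mathbf a'\|_S\le C\|F(\mathsf j;\mathbf a)-F(\mathsf j;\mathbf a')\|_S.\tag{7}$$
*Under (L), $\|\mathsf a-\mathbf a_T\|_\infty\le C(e+1/N)$, and $b^N,f^N$ are bounded at the root. For fixed $N$, $\mathsf a$ is smooth and its derivatives of positive order are bounded.*

*Proof.* Lemmas 3 and 5 give $\|J\|_\infty\le C$ when $e<1$. Apply (G) or (L) to random variables that are constant on each of $N$ disjoint events of probability $1/N$. On these variables the $L^2$ norm is $\|\cdot\|_\emptyset$, and $P^g_{\xi'}$ differs from $Dg^N(\mathbf x')[\cdot]$ by $O(1/N)$ in operator norm.

Under (G), it follows that $|J\mathbf v|\ge\frac\kappa2|\mathbf v|$ for all $\mathbf a$, if $\varepsilon$ is small. Lemma 4 bounds $J^{-1}$. By Hadamard's global inverse function theorem, $F(\mathsf j;\cdot)$ is a diffeomorphism. Its inverse has bounded derivative, which gives (7).

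Under (L), let $J_0$ be the value of $J$ at $(T,\mathbf x,g^N,Dg^N;\mathbf a_T)$. It is bounded below by $\kappa-C/N$, so $J_0^{-1}$ is bounded. For admissible $\mathbf a$,
$$\|J-J_0\|_\infty\le C(\varepsilon+\rho_0),\qquad\|F(\mathsf j;\mathbf a_T)\|_\infty\le C(e+1/N).$$
Choose $\rho_0$ small, then $\varepsilon$ and $1/N$ much smaller. The map $\mathbf a\mapsto\mathbf a-J_0^{-1}F$ is then a $\frac12$-contraction of the admissible ball into its interior. This gives the root and its distance from $\mathbf a_T$, hence the bounds on $b^N,\sigma^N,f^N$. Every average of $J$ along an admissible segment is bounded below by $\kappa/2$. Lemmas 3 and 4 now give (7) and the bound on $J^{-1}$.

The last assertion follows by implicit differentiation. ∎

### 4.2. Structure of the differentiated equation

We seek one-index arrays $u(t,\mathbf x)$ and $a=\mathsf a(t,\mathbf x,u,Du)$. In this section, $\Theta=(\mathbf x,u,a)$ and $\hat c=c^N(t,\Theta)$. The particle system is
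$$\partial_tu+Lu+\hat f=0,\qquad \hat h=\Lambda\,Du[\hat\sigma],\qquad u(T)=g^N,\tag{8}$$
where
$$
L=\sum_l\hat b_l\cdot D_l+\frac12\sum_l\hat\sigma^1_l(\hat\sigma^1_l)^\top:D^2_{ll}
+\frac12\sum_{l,l'}\hat\sigma^0_l(\hat\sigma^0_{l'})^\top:D^2_{ll'}+\frac1N\Delta .
$$

Consider a smooth solution on some interval $[t_1,T]$ whose jets satisfy $e<\varepsilon$. Assume that its spatial derivatives of positive order are bounded for this fixed $N$. Put
$$W_r=D^ru,\qquad Q_r=-(\partial_t+L)W_r.$$
For an array-valued function $M$, define its derivative along the noise by
$$
(\Gamma M)_I=\Big(\sum_lD_lM_I\,\hat\sigma^0_l,\ \ D_{i_0}M_I\,\hat\sigma^1_{i_0},\ \dots,\ D_{i_r}M_I\,\hat\sigma^1_{i_r}\Big).
$$
This array has the same indices as $M$, and $\Gamma M=DM*\hat\sigma$.

Call $D\mathbf x$, $\hat\sigma$, $J^{-1}$ and $(D^nc^N)(t,\Theta)$, $n\ge1$, the *basic arrays*, and give them degree $0$. Give $W_j$ degree $j-1$, and $\Gamma W_j$ degree $j$. The degree of a product is the sum of the degrees of its factors.

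**Lemma 7.** *Let $r\ge1$. Each of $D^ra$, $D^r\hat c$ and $Q_r$ is a sum of products of basic arrays with $n\le r$ and of arrays $W_j,\Gamma W_j$ with $1\le j\le r$. The degrees are at most $r$, $r$ and $r+1$, respectively. If $r\ge2$, each product has at most one factor from $\{W_r,\Gamma W_r\}$.*

*Proof.* We use induction on $r$. By the chain rule, $D^r\hat c$ is a sum of terms
$$(D^nc^N)(t,\Theta)*D^{j_1}\Theta*\dots*D^{j_n}\Theta,\qquad j_i\geq1,\quad j_1+\dots+j_n=r.\tag{9}$$
Only the term $n=1$ contains $D^ra$ or $W_r$, and it is linear in them.

Differentiating the constraint in (8) gives
$$
D^r\hat h-\Lambda W_1[D^r\hat\sigma]=\Lambda\,\mathrm{pr}\,\Gamma W_r+\sum_{j=1}^{r-1}W_{r+1-j}*D^j\hat\sigma,\tag{10}
$$
where $\mathrm{pr}$ keeps the first two components. On the left, the terms containing $D^ra$ add up to $JD^ra$. Move the other terms to the right and multiply by $J^{-1}$. This proves the assertions for $D^ra$, and (9) then proves them for $D^r\hat c$.

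Differentiating the first equation in (8) gives
$$
\begin{aligned}
Q_r={}&D^r\hat f+\sum_{j=1}^rW_{r+1-j}*D^j\hat b+\sum_{j=1}^r\Gamma W_{r+1-j}*D^j\hat\sigma\\
&+\sum_{j,j'\ge1,\ j+j'\le r}W_{r+2-j-j'}*D^j\hat\sigma*D^{j'}\hat\sigma .
\end{aligned}\tag{11}
$$
The second sum collects the terms in which exactly one volatility factor is differentiated. To see that it has this form, let that factor have index $l$. The other factor appears as
$$\sum_{l'}D_{l'}\big(D_l(D^{r-j}u)_I\big)\hat\sigma^0_{l'}\qquad\text{or}\qquad D_l\big(D_l(D^{r-j}u)_I\big)\hat\sigma^1_l.$$
Both are components of $(\Gamma W_{r+1-j})_{(I,l)}$. Substituting the expressions for $D^j\hat c$ into (11) proves the assertions for $Q_r$. ∎

### 4.3. Existence and uniform bounds

Let $\mathbf X$ be the diffusion with generator $L$, started at $(t,\mathbf x)$. It is driven by one common Brownian motion, $N$ idiosyncratic ones, and an independent one for $\Delta/N$.

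The martingale part of $(W_r)_I(s,\mathbf X_s)$ has quadratic variation density at least $|(\Gamma W_r)_I|^2/(r+1)$. Apply Itô's formula to $|(W_r)_I|^2$ and sum with weights $\pi_S(I)/w(I)^2$. For $s\in[t,T]$, with all arrays evaluated along $\mathbf X$, we obtain
$$
\mathbb E\|W_r(s)\|_S^2+\frac1{r+1}\mathbb E\int_s^T\|\Gamma W_r\|_S^2
\le\mathbb E\|W_r(T)\|_S^2+2\,\mathbb E\int_s^T\langle W_r,Q_r\rangle_S .\tag{12}
$$

**Proposition 8.** *There is $\tau$, as in Theorem 1, such that (8) has a smooth permutation-equivariant solution on $[0,T]$ whenever $T\le\tau$. The arrays $W_1,\dots,W_k$ and $Da,\dots,D^{k-1}a$ are bounded. Moreover,*
$$e(t,\mathbf x,u,Du)\le C\sqrt{T-t},\qquad\|\Theta(t,\mathbf x)\|_S\le C(1+\|\mathbf x\|_S).\tag{13}$$

*Proof.* Steps 1–3 are a priori estimates for a solution as in §4.2. Put $m_r(t)=\sup_{\mathbf x}\|W_r(t,\mathbf x)\|_\infty$. Since $e<\varepsilon$, the arrays $W_1,\hat\sigma,J^{-1}$ are bounded. Also $\|\Gamma W_j\|_\infty\le Cm_{j+1}$.

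*Step 1: order two.* Lemmas 3 and 7 give
$$\|Q_2\|_S\le C(1+m_2)\|\Gamma W_2\|_S+C(1+m_2)^3.$$
Insert this in (12) and use Young's inequality:
$$\|W_2(t,\mathbf x)\|_S^2+\frac16\mathbb E\int_t^T\|\Gamma W_2\|_S^2\le C+C\int_t^T(1+m_2^4).$$
By (6), $m_2(t)^2\le C+C\int_t^T(1+m_2^4)$. Comparison with an ODE gives $m_2\le C$ if $\tau$ is small. The preceding display then gives, for every $S$ and with no further restriction on $\tau$,
$$\mathbb E\int_t^T\|\Gamma W_2\|_S^2\le C.\tag{14}$$

*Step 2: higher orders.* Let $r\ge3$, and suppose that $m_1,\dots,m_{r-1}$ are bounded. The only factors in $Q_r$ not yet bounded are $\Gamma W_r$, $W_r$ and $\Gamma W_{r-1}$.

Two such factors have total degree at least $2r-2$. They can therefore occur together only if $r=3$ and both have degree two. In that case one of them is $\Gamma W_2$, by the last assertion of Lemma 7. Hence
$$\|Q_r\|_S\le C\|\Gamma W_r\|_S+C(1+m_r)(1+\|\Gamma W_2\|_S).\tag{15}$$
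By (12), (6), (14), and the Young and Cauchy–Schwarz inequalities,
$$m_r(t)^2\le C+C\Big(\int_t^T(1+m_r^4)\Big)^{1/2}.$$
Square this and apply Gronwall's lemma. Thus $m_r$ is bounded on the whole interval. The bound is uniform in $N$ for $r\le k$, and may depend on $N$ for $r>k$. Returning to (12), we also get
$$\mathbb E\int_t^T\big(\|\Gamma W_r\|_S^2+\|Q_r\|_S^2\big)\le C,\qquad 1\le r\le k.\tag{16}$$

*Step 3: the jet stays in the domain.* By Step 1 and Lemma 7, the arrays $Q_1$, $D\hat b$ and $D\hat\sigma$ are bounded. Let $\mathbf x'$ be the value at time $T$ of the solution of $\dot{\mathbf x}=\hat b$ started at $(t,\mathbf x)$. The drift is Lipschitz and the volatility is bounded, so $\mathbb E\|\mathbf X_T-\mathbf x'\|_S^2\le C(T-t)$. Since
$$W_1(t,\mathbf x)=\mathbb E\Big[Dg^N(\mathbf X_T)+\int_t^TQ_1\Big],$$
inequality (6) gives $\|W_1(t,\mathbf x)-Dg^N(\mathbf x')\|_\infty\le C\sqrt{T-t}$. This is the first bound in (13) under (G).

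Under (L), $\hat b$ and $\hat f$ are bounded. Therefore $\|\mathbf x'-\mathbf x\|_\infty+\|u-g^N\|_\infty\le C(T-t)$, and the same bound follows. In both cases, reduce $\tau$ so that $e\le\varepsilon/2$.

*Step 4: existence.* We use the following classical fact. Consider a system
$$\partial_tv^i+\mathsf A(t,x,v,Dv):D^2v^i+\mathsf R^i(t,x,v,Dv)=0,\qquad v(t_1)=0,$$
on a Euclidean space. Suppose that $\mathsf A$ is uniformly positive definite, and that $\mathsf A,\mathsf R$ and all their derivatives are bounded for $(v,Dv)$ in a fixed ball about zero. Then there is a unique smooth solution with bounded derivatives, on an interval whose length depends only on these bounds, the dimensions and the ball. This follows by freezing $(v,Dv)$ in the coefficients and using the scalar Schauder estimate [13, Chapter IV, Theorem 5.1] and the contraction principle.

For fixed $N$, this fact applies to $v=u-u(t_1)$, thanks to Lemma 6, the truncation and the term $\Delta/N$. Start at $t_1=T$. Steps 1–3 give a lower bound on the length of each further continuation, so the solution reaches time $0$. Equivariance follows from uniqueness. Lemma 7 gives the bounds on the derivatives of $a$.

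*Step 5: growth.* Since $\Theta$ is Lipschitz, it suffices to bound $\Theta(t,0)$. Under (L), this follows from $e<\varepsilon$ and admissibility. Under (G), inequality (7) with $\mathbf a'=0$ gives $\|a(t,0)\|_S\le C(1+\|u(t,0)\|_S)$. By (8), $\partial_tu(t,0)$ obeys the same bound, and Gronwall's lemma applies. These constants may depend on the data at the origin, but they do not affect $\tau$.

*Step 6: the situation of Theorem 1(c).* Here $J=\mathrm{Id}$, and $\mathsf a=\mathbf p[\sigma^N]$ is defined for every jet. No restriction on $e$ is needed. We have $\|D\hat\sigma\|_\infty\le C(1+m_1)$, so (10) and (11) give
$$\|Q_1\|_S\le C(1+m_1)^3(1+\|\Gamma W_1\|_S),$$
where $C$ depends only on first derivatives of the data. As in Step 1, this bounds $m_1$ and $\mathbb E\int\|\Gamma W_1\|_S^2$ on an interval determined by those derivatives.

On this interval,
$$\|D^2\hat\sigma\|_\infty+\|Da\|_\infty\le C(1+m_2),\qquad\|Da\|_S\le C(1+\|\Gamma W_1\|_S).$$
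By (9)–(11), estimate (15) therefore holds for $r=2$, with $\Gamma W_1$ in its last factor. The argument of Step 2 bounds $m_2$, gives (14), and bounds all higher orders without shortening the interval. ∎

### 4.4. Equicontinuity at top order

The next proposition is what prevents a loss of derivatives.

**Proposition 9.** *The families $u,W_1,\dots,W_k$ and $a,Da,\dots,D^{k-1}a$ are equicontinuous.*

*Proof. Space.* The arrays $\Theta$, $\hat\sigma$, $W_j$ for $j<k$, and $\Gamma W_j$ for $j<k-1$ are uniformly Lipschitz. By Lemma 5 and (13), $(D^nc^N)(t,\Theta)$ is spatially equicontinuous for $n\le k$. Hence so is $J$, and so is $J^{-1}$ by the resolvent identity. It remains to treat $W_k$.

Start $\mathbf X$ and $\mathbf X'$ from $\mathbf x$ and $\mathbf x'$ at time $t$, with the same noises. Suppose $\|\mathbf x\|_S\le R$ and $\|\mathbf x-\mathbf x'\|_S\le\gamma$. The usual SDE estimates give
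$$\mathbb E\|\mathbf X_s\|_S^2\le C(1+R^2),\qquad\mathbb E\|\mathbf X_s-\mathbf X'_s\|_S^2\le C\gamma^2.$$
Write $\delta M(s)=M(s,\mathbf X_s)-M(s,\mathbf X'_s)$. Below, $o(1)$ refers to $\gamma\to0$, uniformly in $N$ and the starting points.

By Chebyshev's inequality, $\sup_s\mathbb E\|\delta M(s)\|_S^2=o(1)$ for every bounded, spatially equicontinuous $M$.

Inequality (12) holds for the differences $\delta W_r,\delta\Gamma W_r,\delta Q_r$, with the same proof. Use it first with $r=k-1$. Since $W_{k-1}$ is Lipschitz and $Q_{k-1}$ is bounded,
$$\mathbb E\int_t^T\|\delta\Gamma W_{k-1}\|_S^2=o(1).$$
Thus every factor $M$ in $Q_k$ other than $W_k$ and $\Gamma W_k$ is bounded and satisfies $\mathbb E\int\|\delta M\|_S^2=o(1)$.

Now expand $\delta Q_k$ by changing one factor at a time. Each product has at most one factor from $\{W_k,\Gamma W_k\}$. By Lemma 3, $\delta Q_k=Q'+Q''$ with
$$
\|Q'\|_S\le C(\|\delta W_k\|_S+\|\delta\Gamma W_k\|_S),
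$$
$$
\|Q''\|_{1,S}\le C\sum_M\|\delta M\|_S\,\big(1+\|\Gamma W_k(\mathbf X)\|_S+\|\Gamma W_k(\mathbf X')\|_S\big).
$$
Since $\|\delta W_k\|_\infty\le C$, the Cauchy–Schwarz inequality and (16) give $\mathbb E\int|\langle\delta W_k,Q''\rangle_S|=o(1)$. In (12), absorb $\delta\Gamma W_k$ by Young's inequality. This leaves
$$\mathbb E\|\delta W_k(s)\|_S^2\le o(1)+C\int_s^T\mathbb E\|\delta W_k\|_S^2.$$
Gronwall's lemma, evaluated at $s=t$, proves spatial equicontinuity of $W_k$.

*Time.* For $t<t'$ and $1\le r\le k$,
$$W_r(t,\mathbf x)=\mathbb E\Big[W_r(t',\mathbf X_{t'})+\int_t^{t'}Q_r\Big].$$
By (16), the integral contributes at most $C\sqrt{t'-t}$. Also $\mathbb E\|\mathbf X_{t'}-\mathbf x\|_S^2\le C(1+R^2)(t'-t)$. Hence $W_r$ is equicontinuous. For $u$, use $\|\partial_tu\|_S\le C(1+R)$. For $a$, inequality (7) gives, at fixed $\mathbf x$,
$$\|a(t)-a(t')\|_S\le C\big(|t-t'|+\|u(t)-u(t')\|_S+\|W_1(t)-W_1(t')\|_S\big).$$
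The basic arrays with $n\le k$ are therefore equicontinuous. Lemma 7 gives the same conclusion for $D^ja$, $j<k$. ∎

## 5. Proof of Theorem 1

**Step 1: compactness.** Let $I$ be a tuple with $r+1$ entries, $0\le r\le k$, such that $i_0=1$ and $\{I\}=\{1,\dots,n+1\}$. Put $\phi^N=N^n(D^ru)_I$. By equivariance, $\phi^N$ is a function of $t$, of $x_1,\dots,x_{n+1}$, and of the empirical measure of the remaining points. It is thus defined on a subset $E_N$ of the separable space
$$E=[0,T]\times(\mathbb R^d)^{n+1}\times\mathcal P_2.$$
Every point of $E$ is a limit of points $\zeta_N\in E_N$.

Take $S=\{I\}$ and match the remaining points optimally. Propositions 8 and 9 show that, on bounded sets, the $\phi^N$ have a common bound and a common modulus of continuity. A diagonal argument on a countable dense set gives a subsequence and a function $\phi$, uniformly continuous on bounded sets, such that
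$$\phi^N(\zeta_N)\to\phi(\zeta)\quad\text{whenever }E_N\ni\zeta_N\to\zeta.\tag{17}$$
Choose one subsequence for all such $I$, and also for $a$ and its derivatives up to order $k-1$. Let $U$ and $A$ be the limits of the first components of $u$ and $a$. The limits with $r\ge1$ are bounded.

**Step 2: the limits are the derivatives.** Let $r<k$. By the fundamental theorem of calculus and (17), $\partial_{x_j}\phi$ is the limit associated with $(I,j)$, for $j\le n+1$.

Let $\psi$ be the limit associated with $(I,n+2)$. Given $\xi,\eta\in L^2$, choose points $(x_l,\eta_l)_{l>n+1}$ whose empirical laws converge in $\mathbf d_2$ to the law of $(\xi,\eta)$. Put $\eta_l=0$ for $l\le n+1$. Then
$$
\phi^N(\mathbf x+\boldsymbol\eta)-\phi^N(\mathbf x)=\int_0^1\frac1N\sum_{l>n+1}(ND_l\phi^N)(\mathbf x+s\boldsymbol\eta)\,\eta_l\,ds .
$$
The factors $ND_l\phi^N$ are bounded. By symmetry and (17), they converge to the corresponding values of $\psi$, uniformly over those $l$ with $|x_l|+|\eta_l|\le R$. Suppressing the fixed variables, we obtain
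$$
\phi(\mathcal L(\xi+\eta))-\phi(\mathcal L(\xi))=\int_0^1\mathbb E\big[\psi(\mathcal L(\xi+s\eta),\xi+s\eta)\,\eta\big]ds.
$$
Since $\psi$ is bounded and continuous, $\partial_\mu\phi=\psi$. Hence $U\in\mathcal C^k$. In the same way, $A\in\mathcal C^{k-1}$.

**Step 3: the equation.** Fix $(x,\mu)$. Take $x_1=x$ and points $x_2,x_3,\dots$ whose empirical laws converge to $\mu$ in $\mathbf d_2$.

By (17), $(u_l,a_l)-(U,A)(t,x_l,\mu)\to0$, uniformly over $|x_l|\le R$. By (13) with $S=\{l\}$, we have $|\Theta_l|\le C(1+|x_l|)$. Uniform square integrability shows that the empirical law of $\Theta$ converges in $\mathbf d_2$ to $(\mathrm{id},U,A)_\#\mu$. The same convergence and growth bound then hold for the coefficients $\hat c_l$.

The terms of $Lu_1$ converge to the terms of $\mathcal G^{\hat b,\hat\sigma}U$ as follows.

| Derivative of $u_1$ | Term of $\mathcal G U$ |
|---|---|
| $D_1$ and $D^2_{11}$ | $\partial_xU$ and $\partial_{xx}U$ |
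| $D_l$ and $D^2_{ll}$, $l\ne1$ | $\partial_\mu U$ and $\partial_{v\mu}U$ |
| $D^2_{1l}$ and $D^2_{l1}$, $l\ne1$ | $\partial_{x\mu}U$ |
| $D^2_{ll'}$, with $1,l,l'$ distinct | $\partial_{\mu\mu}U$ |

Moreover, $\Delta u_1/N=O(1/N)$ and $Du[\hat\sigma]_1\to\mathcal Z^{\hat\sigma}U$. Integrate (8) in time and use dominated convergence. The limiting integrand is continuous, so (2) holds classically. Under (L), estimate (3) follows from (13) and Lemma 6. This proves (a). Part (c) follows from Step 6 of Proposition 8.

**Step 4: existence for (1).** The fields $\hat b,\hat\sigma$ are Lipschitz in $(x,\mu)$. The conditional McKean–Vlasov equation
$$dX_t=\hat b(t,X_t,\mu_t)\,dt+\hat\sigma(t,X_t,\mu_t)\,dB_t\tag{18}$$
therefore has a unique strong solution. Itô's formula gives the solution stated in (b).

**Step 5: uniqueness.** With $P=P^{U(t)}_\xi$, we claim that
$$\|\alpha-\alpha'\|_{L^2}\le C\|\Phi(t,\xi,\eta,P;\alpha)-\Phi(t,\xi,\eta,P;\alpha')\|_{L^2}.\tag{19}$$
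Under (G) this holds for all arguments. Apply (7) with $S=\emptyset$ and $\mathbf p=Du(t,\mathbf x)$ to empirical approximations of the law of $(\xi,\eta,\alpha,\alpha')$, and pass to the limit as in Step 3.

Under (L) it holds for arguments in the $\rho$-tube. By (3), the derivative of $\Phi$ in $\alpha$ differs there from $\mathcal J_\xi$ by at most $C(\rho+\sqrt T)$ in operator norm. Choose $\rho$ and then $\tau$ so that this is at most $\kappa/2$ and $(U,A)$ lies in the tube. Integrating along the segment from $\alpha'$ to $\alpha$ gives (19).

Let $(X,Y,Z,\alpha)$ be a solution of (1), lying in the tube in case (L). Its volatility $\sigma_t$ is bounded. Put
$$
\bar Y_t=Y_t-U(t,X_t,\mu_t),\qquad\bar\alpha_t=\alpha_t-A(t,X_t,\mu_t),\qquad\bar Z_t=Z_t-P^{U(t)}_{X_t}\sigma_t,
$$
where the operator acts on $\Omega^1$ for each fixed $\omega^0$.

The constraint in (1) says that $\Phi$ equals $\Lambda\bar Z_t$ at $(Y_t,\alpha_t)$. The constraint in (2) says that $\Phi$ vanishes at $(U,A)(t,X_t,\mu_t)$. Since $\Phi$ is Lipschitz in $\eta$, (19) gives
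$$\mathbb E|\bar\alpha_t|^2\le C\,\mathbb E(|\bar Y_t|^2+|\bar Z_t|^2).$$

By Itô's formula and (2), $d\bar Y_t=R_t\,dt+\bar Z_t\,dB_t$ with $\bar Y_T=0$. Here $R_t$ is the difference between the values of $f+\mathcal GU$ for the hatted and the actual coefficients. Both volatilities and the derivatives of $U$ are bounded. Hence
$$\mathbb E|R_t|^2\le C\,\mathbb E(|\bar Y_t|^2+|\bar\alpha_t|^2)\le C\,\mathbb E(|\bar Y_t|^2+|\bar Z_t|^2).\tag{20}$$
Itô's formula for $|\bar Y|^2$, Young's inequality and Gronwall's lemma give $\bar Y=\bar Z=0$. Then $\bar\alpha=0$, and $X$ solves (18). This proves uniqueness for (1).

Any other classical solution $(U',A')$, in the tube in case (L), generates a solution of (1) by Step 4. So $U'(t,\xi,\mu)=U(t,\xi,\mu)$ almost surely, for every $t$ and every $\xi$ with law $\mu$. Measures of full support are dense, so $U'=U$ by continuity. Finally, (19) gives $A'=A$. ∎

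## 6. Proof of Theorem 2

**Step 1: reduction to Theorem 1.** Take the backward variable $(y,p)\in\mathbb R\times\mathbb R^d$ and the algebraic variable $(a,z)$. Set
$$
g=(G,\partial_xG),\qquad f=(\ell,\partial_xH),\qquad h=(\partial_aH,z),\qquad\Lambda(Z^y,Z^p)=(0,Z^p).
$$
The coefficients use only the $(x,a)$-marginal of the law. Let $z_T=\mathcal Z^{\hat\sigma}\partial_xG$, computed along $\alpha_T$. It is bounded and continuous. By (E1), $a_T=(\alpha_T,z_T)$ solves the terminal constraint.

Cut off $\ell_0$, and the variables $p,z$ inside $H$, outside a ball containing the unit neighbourhood of the terminal values. The data then lie in $\mathcal C^k$.

The derivative in (L) has the form
$$(\beta,\zeta)\mapsto(r_1,r_2)=(E_1\beta+E_2\zeta,\ \zeta-E_3\beta),$$
where the operators $E_i$ are uniformly bounded and $E_1+E_2E_3=D\Psi^G_\xi$. Thus $D\Psi^G_\xi\beta=r_1-E_2r_2$. By (E2), $\|\beta\|+\|\zeta\|\le C(\|r_1\|+\|r_2\|)$, so (L) holds.

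Theorem 1 gives $(V,p)\in\mathcal C^k$ and $(\alpha^*,z)\in\mathcal C^{k-1}$. By (3), the cutoffs are inactive for small $T$. With $\mathcal G$ and $\mathcal Z$ taken along $\alpha^*$,
$$
(\partial_t+\mathcal G)V+\hat\ell=0,\qquad(\partial_t+\mathcal G)p+\partial_xH=0,\qquad\partial_aH=0,\qquad z=\mathcal Zp.\tag{21}
$$

**Step 2: $p=\partial_xV$.** Since $k\ge3$, we may differentiate the first equation of (21) in $x_j$. The function $\varphi=\partial_xV\in\mathcal C^2$ solves
$$
(\partial_t+\mathcal G)\varphi_j+\partial_{x_j}\hat\ell+\partial_{x_j}\hat b\cdot\varphi+\partial_{x_j}\hat\sigma:\mathcal Z\varphi=0 .
$$
For $\varphi=p$, the last three terms equal $\partial_{x_j}H+\partial_aH\cdot\partial_{x_j}\alpha^*=\partial_{x_j}H$. So $p$ solves the same linear system, with the same terminal value. Along (18), the difference solves a homogeneous linear BSDE with bounded coefficients and zero terminal value. It vanishes for every initial condition, and hence $p=\partial_xV$.

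**Step 3: $\alpha^*$ is the global minimizer.** Fix $(x,\mu)$, and write $K_t(a)=K[V(t),\alpha^*(t)](x,\mu;a)$. By Step 2 and (21), $\partial_aK_t(\alpha^*)=0$. For the laws in question, $|b|+|\sigma|\le C(1+|a|)$. Thus (3) gives
$$|K_t(a)-K_T(a)|\le C\sqrt T(1+|a|^2),$$
and, for $|a-\alpha_T|\le1$,
$$|\partial_a^2K_t(a)-\partial_a^2K_T(\alpha_T)|\le C(\sqrt T+|a-\alpha_T|).$$

By (E1), $\partial_a^2K_T(\alpha_T)\ge2\kappa$. For small $T$, the function $K_t$ is therefore strictly convex on a ball of fixed radius about $\alpha_T$ that lies in $\mathbb A$ and contains $\alpha^*$. For $a\in\mathbb A$ outside this ball and small $T$,
$$K_t(a)-K_t(\alpha_T)\ge\kappa|a-\alpha_T|^2-C\sqrt T(1+|a|^2)>0.$$
So $\alpha^*$ is the unique minimizer, and the first equation of (21) is (4).

**Step 4: verification.** Let $\nu_t$ be generated by $\alpha^*$ through (18). Let $\beta$ be any admissible control, with state $X^\beta$. By Itô's formula and (4), its cost equals
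$$\mathbb E\,V(t_0,\xi,\mu_{t_0})+\mathbb E\int_{t_0}^T\big(K_t(\beta_t)-\min_{\mathbb A} K_t\big)\,dt,$$
with $K_t$ evaluated at $(X^\beta_t,\mu_t)$. The same identity holds conditionally on $\xi$. Thus $\alpha^*$ generates an equilibrium with value $V$.

**Step 5: uniqueness.** By (E2), on a tube of small radius $\rho<\kappa$ about $\alpha_T$,
$$\|\Psi^G_\xi(\alpha)-\Psi^G_\xi(\alpha')\|_{L^2}\ge\tfrac\kappa2\|\alpha-\alpha'\|_{L^2}.$$
By (3), $\Psi^{V(t)}_\xi-\Psi^G_\xi$ is $C\sqrt T$-Lipschitz on this tube. For small $T$, the same lower bound therefore holds for $\Psi^{V(t)}_\xi$ with constant $\kappa/4$, and $\alpha^*$ lies in the tube.

Let $(X,\alpha)$ be an equilibrium in the tube. Its control is uniformly interior to $\mathbb A$. The first-order stochastic maximum principle [14] gives $\partial_aH(X_t,p_t,z_t,\alpha_t,\nu_t)=0$, where $(p_t,z_t)$ solves
$$dp_t=-\partial_xH\,dt+z_t\,dB_t,\qquad p_T=\partial_xG(X_T,\mu_T).$$
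Put
$$\bar Y_t=p_t-\partial_xV(t,X_t,\mu_t),\qquad\bar Z_t=z_t-P_{X_t}^{\partial_xV(t)}\sigma_t,\qquad\bar\alpha_t=\alpha_t-\alpha^*(t,X_t,\mu_t).$$

The function $\partial_aH$ is affine in $(p,z)$ with bounded slopes. Hence $|\Psi^{V(t)}_{X_t}(\alpha_t)|\le C(|\bar Y_t|+|\bar Z_t|)$. Since $\Psi^{V(t)}_{X_t}$ vanishes at $\alpha^*$, we get $\mathbb E|\bar\alpha_t|^2\le C\,\mathbb E(|\bar Y_t|^2+|\bar Z_t|^2)$.

The function $\partial_xH$ is also affine in $(p,z)$ with bounded slopes, and $p-\bar Y$ and $z-\bar Z$ are bounded. By Itô's formula and (21), the drift of $\bar Y$ therefore satisfies (20). As before, $\bar Y=\bar Z=\bar\alpha=0$. This proves (b).

By Step 4, any other classical solution in the tube generates an equilibrium in the tube. Its value and feedback thus agree with ours along the equilibrium from every initial condition. By continuity they agree everywhere. ∎

**A class of examples.** Take unconstrained controls $a=(a',a^0,a^1)$, a constant $\lambda>0$, and
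$$b=a',\qquad\sigma=s(x,\mu)+(a^0,a^1),\qquad\ell=\tfrac\lambda2|a|^2+\ell_1(x,\mu),$$
where $s,\ell_1\in\mathcal C^{k+1}$ are bounded and otherwise arbitrary. Suppose that $G\in\mathcal C^{k+1}$ and that, for some $\lambda'<\lambda$ and all $\xi,\eta\in L^2$,
$$
\mathbb E\big[\eta\cdot\big(\partial_{xx}G(\xi,\mu)\eta+\tilde{\mathbb E}[\partial_\mu\partial_xG(\xi,\mu,\tilde\xi)\tilde\eta]\big)\big]\ge-\lambda'\,\mathbb E|\eta|^2 .
$$
Testing on small events gives $\partial_{xx}G\ge-\lambda'$. Thus $K$ is uniformly convex in $a$, and $\Psi^G_\xi$ is affine and coercive. The Lax–Milgram theorem gives a root that is bounded in $L^2(\mu)$, uniformly in $\mu$. Its only nonlocal equation is
$$(\lambda+\partial_{xx}G)\alpha^0=-\partial_{xx}G\,s^0-\int\partial_\mu\partial_xG\,(s^0+\alpha^0)(v)\,\mu(dv).$$
This formula extends the root to a bounded function of $(x,\mu)$, and coercivity gives continuity in $\mu$. Hence (E) holds.

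Here $\Psi^{V(t)}_\xi$ is affine too, so Step 5 needs no tube. The equilibrium is unique among all bounded controls. For instance, one may take
$$G(x,\mu)=c\int\sqrt{1+|x-v|^2}\,\mu(dv)$$
with any $c>0$ and any $\lambda>0$.

## 7. The restrictions cannot be dropped

All four examples are in the standard case, with a single Brownian motion and no dependence on the law.

**Example 1: nondegeneracy.** In dimension one, take $b=f=0$, $g(x)=x$ and $\sigma=z+T-t$. Then $a_T=0$ satisfies all of (L) except the lower bound. For any solution, $Y-X$ is a martingale with terminal value zero. Hence $Z_t=Z_t+T-t$, which is impossible. There is no solution for any $T>0$.

**Example 2: the tube.** Take $b=0$, $f=z$, $g(x)=x$ and $\sigma=2\sin z$. Each of the three roots $z_*$ of $z=2\sin z$ satisfies (L). Each gives a classical solution $U=x+(T-t)z_*$, $A=z_*$.

**Example 3: the lifespan depends on second derivatives.** Take the state $(x,w)\in\mathbb R\times\mathbb C$, let $Y$ take values in $\mathbb C$, and set $b=f=0$ and $\sigma=(1,z)$. Let
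$$g=w-\psi,\qquad\psi(x,w)=e^{-i\pi\chi(|w|)\sin x}\,w,$$
where now $\chi$ is smooth, compactly supported and equal to $1$ near $0$. The inverse of $\psi(x,\cdot)$ is $c\mapsto e^{i\pi\chi(|c|)\sin x}c$, which has bounded derivative. The terminal constraint is $D_w\psi\,z=\partial_xg$. So (L) holds.

Suppose a classical solution exists on $[0,T]$, and start the FBSDE at $(0,w_0)$. Then $w_t-Y_t$ is a constant $c$, which is a $C^1$ function of $w_0$. The terminal condition gives $\psi(B_T,w_T)=c$. Therefore
$$w_0=\mathbb Ew_T=c\,\phi_T(|c|),\qquad\phi_T(r)=\mathbb E\cos\big(\pi\chi(r)\sin B_T\big).$$
We have $\phi_0(0)=1$, while $\phi_T(0)$ tends to the Bessel value $J_0(\pi)<0$ as $T\to\infty$. Choose $T_*$ with $\phi_{T_*}(0)=0$.

The map $c\mapsto c\,\phi_{T_*}(|c|)$ has singular differential at each of its zeros. It therefore has no differentiable right inverse near $w_0=0$. Hence there is no classical solution for $T=T_*$.

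Replacing $g$ by $\lambda^{-1}g(\lambda\,\cdot)$ preserves all first-derivative bounds and the constants in (L), and replaces $T_*$ by $T_*/\lambda^2$. Thus Theorem 1(c) does not extend to $Z$-dependent volatility.

**Example 4: unbounded volatility.** Let $X^1,X^3$ be constant and $dX^2=X^1dB$. Take $Y\in\mathbb R^2$, $g=(\sin x_2\sin x_3,\,0)$ and $f=(0,\sin z_1)$. All derivatives of positive order of the data are bounded, and $\sigma$ does not depend on $Z$.

The first component of the decoupling field is $U^1=e^{-x_1^2(T-t)/2}\sin x_2\sin x_3$. For $R^{-2}\le T$, Brownian scaling gives
$$
U^2(T-R^{-2},R,0,x_3)=R^{-2}\int_0^1\mathbb E\sin\big(Re^{-(1-r)/2}\cos B_r\,\sin x_3\big)\,dr .
$$
Its third derivative in $x_3$ at zero is
$$-R\int_0^1e^{-3(1-r)/2}\Big(\tfrac34e^{-r/2}+\tfrac14e^{-9r/2}\Big)dr+O(R^{-1}).$$
This is unbounded as $R\to\infty$. So $U\notin\mathcal C^3$ for every $T>0$. Some restriction on the growth of $\sigma$ is therefore needed for $k\ge3$, both here and in [1, Theorem 4.1].
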